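# A short proof of global existence and decay for two-dimensional compressible MHD with far-field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lü, Shi and Xu on global strong solutions of small energy to the compressible magnetohydrodynamic equations in the plane, with vacuum at infinity. The main point is an elementary potential estimate that bounds the effective viscous flux without spatial weights or a lower bound on the mass. The resulting smallness threshold and decay constants are independent of the total mass, its location, and all weighted norms of the data.

## 1. Introduction

### 1.1 The theorem

On $\mathbb R^2$ consider

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u+H\cdot\nabla H-\tfrac12\nabla|H|^2,\\
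H_t+u\cdot\nabla H=\nu\Delta H+H\cdot\nabla u-H\operatorname{div}u,\qquad \operatorname{div}H=0,
\end{cases}\tag{1.1}
$$

with $(\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0)$. Here $P=\rho^\gamma$, $\gamma>1$, $\mu,\nu>0$ and $\mu+\lambda\ge0$. Put $\kappa=2\mu+\lambda$. The effective viscous flux, the vorticity and the energy are

$$
F=\kappa\operatorname{div}u-P-\tfrac12|H|^2,\qquad \omega=\partial_1u_2-\partial_2u_1,\qquad
E=\int\Big(\tfrac12\rho|u|^2+\tfrac12|H|^2+\frac P{\gamma-1}\Big).
$$

Let $C_0$ be the initial energy and $m=\int\rho_0$. We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\|f\|_{\dot H^\beta}^2=\int|\xi|^{2\beta}|\hat f|^2d\xi$.

Fix $a>1$ and $q>2$, and set $\bar x=(e+|x|^2)^{1/2}\log^2(e+|x|^2)$ and $w=\bar x^a$. Data are *admissible* if $\rho_0\ge0$, $m>0$, $\operatorname{div}H_0=0$ and

$$
\mathcal N:=\|w\rho_0\|_{L^1\cap H^1\cap W^{1,q}}+\|\sqrt{\rho_0}u_0\|_2+\|\nabla u_0\|_2+\|\sqrt wH_0\|_2+\|\nabla H_0\|_2<\infty .
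$$

A *strong solution on $[0,T]$* satisfies (1.1) almost everywhere, attains the data, and belongs to the class used in [LSX]:

$$
\begin{gathered}
\rho\in C_t(L^1\cap H^1\cap W^{1,q}),\qquad w\rho\in L^\infty_t(L^1\cap H^1\cap W^{1,q}),\\
\sqrt\rho u,\ \nabla u,\ \bar x^{-1}u,\ \sqrt{t\rho}\,u_t,\ \sqrt wH,\ |H|^2,\ \nabla H,\ \sqrt tH_t\in L^\infty_tL^2,\\
\nabla u,\ \nabla H\in L^2_tH^1,\qquad \nabla u\in L_t^{(q+1)/q}W^{1,q},\qquad \sqrt t\nabla u\in L^2_tW^{1,q},\\
\sqrt\rho u_t,\ \sqrt w\nabla H,\ \sqrt t\nabla u_t,\ \sqrt t\nabla H_t,\ \sqrt t\,\bar x^{-1}u_t\in L^2_tL^2 .
\end{gathered}\tag{1.2}
$$

**Theorem.** *Let $\bar\rho\ge1$, $M>0$ and $\beta\in(0,1]$. There is $\varepsilon>0$, depending only on $\mu,\lambda,\nu,\gamma,\bar\rho,\beta,M$, with the following property. For admissible data with*

$$
\rho_0\le\bar\rho,\qquad \|u_0\|_{\dot H^\beta}+\|H_0\|_{\dot H^\beta}\le M,\qquad C_0\le\varepsilon,
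$$

*system (1.1) has a unique global solution that is strong on every $[0,T]$. For all $t>0$,*

$$
0\le\rho(x,t)\le\tfrac32\min\Big\{\bar\rho,\ \Big(\frac{2\kappa}{\gamma t}\Big)^{1/\gamma}\Big\},\tag{1.3}
$$

$$
\begin{aligned}
\|\nabla u\|_p+\|\nabla H\|_p&\le C_p\,t^{-1+1/p}&&(2\le p<\infty),\\
\|P\|_r&\le C\,t^{-1+1/r}&&(1\le r\le\infty),\\
\|\nabla F\|_2+\|\nabla\omega\|_2+\|\nabla^2H\|_2&\le C\,t^{-1}.
\end{aligned}\tag{1.4}
$$

*The constants depend only on the same parameters as $\varepsilon$, and on $p$ where indicated. If $\int_{|x|<N_0}\rho_0\ge m/2$, then*

$$
\int_{|x|<N_0+6t/\sqrt m}\rho(x,t)\,dx\ge \frac m4 .\tag{1.5}
$$

This contains the main theorem of Lü–Shi–Xu [LSX, Theorem 1.1]. That theorem also assumes $m=1$, $\beta>1/2$ and $\int w(\rho_0+|H_0|^2)\le M$, and it lets the constants depend on $a$ and $N_0$. It concludes (1.2), the bound $\rho\le2\bar\rho$, part of (1.4), and (1.5) with radius $N_1(1+t)\log^\alpha(e+t)$. Here one can take $N_1=N_0+6$. We do not treat the separate three-dimensional theorem of [LSX].

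The independence from $N_0$ matters. When $m=1$, Hölder's inequality gives

$$\tfrac12\le(\pi N_0^2)^{1-1/\gamma}\big((\gamma-1)C_0\big)^{1/\gamma},$$

so a threshold that depends on $N_0$ may exclude all data. Ours does not: the unit-mass densities $R^{-2}\phi(x/R)$ have internal energy $O(R^{2-2\gamma})$.

### 1.2 Previous results

Li and Xin [LX] treated the case $H=0$, with $\beta\in(0,1]$, building on Hoff [H1, H2] and Huang–Li–Xin [HLX]. Lü, Shi and Xu extended their method to MHD. T. Wang [W] proved a continuation criterion in terms of $\|\rho\|_\infty$ for more regular data, which we do not use.

In 2026, S. Wang and Zhong [WZ] constructed small-energy weak solutions of (1.1) with unbounded density and no weight on $H_0$. For $H=0$, Lü–Song [LS], Wen–Wu [WW] and Xu–Zhong [XZ] obtained global strong solutions under scaling-invariant smallness conditions. For far-field vacuum, all these global results use the mass and a spatial moment of the density. I know of no earlier proof of the theorem of [LSX] that avoids the Li–Xin scheme.

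### 1.3 What is new

The proof replaces the main steps of that scheme as follows.

| Task | In [LSX] | Here |
|---|---|---|
| Magnetic coupling | Estimates for $\Delta(a_1H_1+a_2H_2)^2$ for four pairs $(a_1,a_2)$ | The material derivative of $H$ (Lemma 1) |
| Initial layer | Three-part splitting of $u$, an auxiliary magnetic problem, Stein–Weiss interpolation, weighted and $L^{2+\tau}$ estimates | Comparison of the energy with a smoothed energy (Lemma 2) |
| Decay | A space-time pressure estimate using the mass | The time weights $t^2$ and $t^3$ (Lemma 3) |
| Bound on $F$ | Moment growth, mass localization, weighted Sobolev inequalities | Poincaré's inequality on one disc (Lemma 4) |
| Bounds on $\rho$ and $P$ | Zlotnik's lemma and an induction on $L^p$ norms | A linear differential inequality for $1/P$ (Proposition 5) |

The only bootstrap hypothesis is $\rho\le2\bar\rho$.

Several ingredients are borrowed. The material-derivative estimates follow Hoff [H1]. The pressure damping (3.4) and the cutoff argument for (1.5) follow [LX], and the logarithmic Gronwall argument follows [HLX]. Lemma 2 combines the relative-energy idea (see [FJN]) with a commutator of DiPerna–Lions type [DL]. The pressure equation along particle paths is also used to obtain density decay, for a different model, in [FJLL].

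### 1.4 The local theory

Apart from standard linear estimates, we use only the local existence theorem on which [LSX] also rests.

**Local theorem** (Lü–Huang [LH]; Li–Liang [LL] for $H=0$). *Admissible data generate a strong solution on some interval $[0,T_0]$, and strong solutions are unique. The time $T_0$ is bounded below in terms of $\mu,\lambda,\nu,\gamma,a,q,m$ and an upper bound for $\mathcal N$.*

The lifespan furnished by that construction depends on $\mathcal N$ and on a radius containing half the mass. By Chebyshev's inequality, $2\mathcal N/m$ is such a radius. The usual normalization $m=1$ is removed by the dilation $(x,t)\mapsto(\sqrt m\,x,\sqrt m\,t)$, which only rescales $\mu,\lambda,\nu$.

## 2. Notation and basic estimates

In Sections 2–6, $(\rho,u,H)$ is a strong solution on $[0,T]$ with data as in the Theorem, and we assume

$$\rho\le2\bar\rho\quad\text{on }\mathbb R^2\times[0,T],\qquad C_0\le\varepsilon\le1.\tag{2.1}$$

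The constants $c,C$ and those in $\lesssim$ depend only on $\mu,\lambda,\nu,\gamma,\bar\rho,\beta,M$ and the Lebesgue exponent in use. The Appendix checks that the differentiations and integrations by parts below are valid in the class (1.2).

Write $\dot f=f_t+u\cdot\nabla f$ and $\mathcal Lf=\dot f+f\operatorname{div}u$. With the conventions $(\nabla v)_{ij}=\partial_jv_i$ and $(\operatorname{div}Z)_i=\partial_jZ_{ij}$,

$$
\frac d{dt}\int f=\int\mathcal Lf,\qquad
(\nabla v)^{\displaystyle\cdot}=\nabla\dot v-\nabla v\nabla u,\qquad
\mathcal L\operatorname{div}Z=\operatorname{div}\big(\mathcal LZ-Z(\nabla u)^{T}\big).\tag{2.2}
$$

Set

$$
\Lambda Z=\mu Z+(\mu+\lambda)(\operatorname{tr}Z)I,\qquad Q=H\otimes H-(P+\tfrac12|H|^2)I,\qquad S=\Lambda\nabla u+Q,
$$

and $G=H\cdot\nabla u-H\operatorname{div}u$. The map $\Lambda$ is symmetric, and $\Lambda Z:Z\ge\mu|Z|^2$. The equations give

$$\rho\dot u=\operatorname{div}S,\qquad \dot H=\nu\Delta H+G,\qquad \dot P=-\gamma P\operatorname{div}u.\tag{2.3}$$

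We measure all nonlinear terms by the single function

$$g=|\nabla u|+|\nabla H|+P+|H|^2 .$$

Then $|H|\le g^{1/2}$, $|S|\lesssim g$, $|G|\lesssim g^{3/2}$ and $|\dot Q|\lesssim g^2+|H||\dot H|$. Define

$$
\begin{gathered}
D=\int\big(\Lambda\nabla u:\nabla u+\nu|\nabla H|^2\big),\qquad A=\|g\|_2^2,\\
B_0=\|\sqrt\rho\dot u\|_2^2+\|\dot H\|_2^2,\qquad B=B_0+\|g\|_3^3,\qquad Y=\|\nabla\dot u\|_2^2+\|\nabla\dot H\|_2^2 .
\end{gathered}
$$

**Energy.** By (2.2) and (2.3),

$$E(t)+\int_0^tD=C_0.\tag{2.4}$$

Hence $\|H\|_4^4\lesssim\|H\|_2^2\|\nabla H\|_2^2\lesssim C_0D$. Moreover, $\|P\|_2^2$ is at most both $\|P\|_1\|P\|_\infty$ and $\|P\|_1^{1/2}\|P\|_3^{3/2}$. Therefore

$$A\simeq D+\|P\|_2^2,\qquad \|P\|_2^2\lesssim\min\{1,(C_0B)^{1/2}\}.\tag{2.5}$$

**Elliptic estimates.** With $\nabla^\perp=(-\partial_2,\partial_1)$, the momentum equation is the Helmholtz decomposition

$$\nabla F+\mu\nabla^\perp\omega=\rho\dot u-H\cdot\nabla H.\tag{2.6}$$

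Let $W=(F,\omega,\nabla H,|H|^2)$. From (2.6) and $\nu\Delta H=\dot H-G$ we obtain

$$\|W\|_2^2\lesssim A,\qquad\|\nabla W\|_2^2\lesssim B.\tag{2.7}$$

The Gagliardo–Nirenberg inequality and the estimate $\|\nabla u\|_p\lesssim\|\operatorname{div}u\|_p+\|\omega\|_p$ now give, for $2\le p<\infty$,

$$\|W\|_p^p\lesssim AB^{p/2-1},\qquad \|g\|_p^p\lesssim\|P\|_p^p+AB^{p/2-1}.\tag{2.8}$$

## 3. Two differential inequalities

**Lemma 1.** *If $\varepsilon$ is small, there are nonnegative functions $\Phi,\Psi$ with $\Phi\simeq A$ and $\Psi\lesssim B\lesssim\Psi+A^2$ such that*

$$\Phi'+\tfrac14B\le CD\,\Phi,\qquad \Psi'+cY\le CAB.\tag{3.1}$$

*Proof.* Multiply the first two equations of (2.3) by $\dot u$ and $\dot H$:

$$B_0=-\int S:\nabla\dot u-\nu\int\nabla H:\nabla\dot H+\int G\cdot\dot H .$$

On the other hand, (2.2) gives

$$
\frac d{dt}\Big(\frac D2+\int Q:\nabla u\Big)=\int\Big(S:\nabla\dot u+\nu\nabla H:\nabla\dot H+\dot Q:\nabla u+O(g^3)\Big).
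$$

When these identities are added, the remaining integrand is $O(g^3+g^{3/2}|\dot H|)$. Thus

$$\frac d{dt}\Big(\frac D2+\int Q:\nabla u\Big)+\frac12B_0\le C\|g\|_3^3.\tag{3.2}$$

Next apply $\mathcal L$ to the same two equations. By (2.2),

$$
\begin{aligned}
\mathcal L(\rho\dot u)&=\operatorname{div}\big(\Lambda\nabla\dot u+O(g^2+|H||\dot H|)\big),\\
\mathcal L\dot H&=\operatorname{div}\big(\nu\nabla\dot H+O(g^2)\big)+O\big(g|\dot H|+|H||\nabla\dot u|+|H|g^2\big).
\end{aligned}
$$

Test these with $\dot u$ and $\dot H$. The left sides add up to $\frac12B_0'+\frac12\int|\dot H|^2\operatorname{div}u$. Young's inequality and $|H|^2\le g$ give

$$B_0'+cY\le C\int\big(g^4+g|\dot H|^2\big).$$

Since $\int g|\dot H|^2\le A^{1/2}\|\dot H\|_4^2\lesssim(ABY)^{1/2}$, it follows that

$$B_0'+cY\le C\|g\|_4^4+CAB.\tag{3.3}$$

The pressure equation absorbs the terms in $g$. For $p=3,4$, the inequality $\kappa\operatorname{div}u\ge P-|F|$ gives

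$$\frac d{dt}\int P^{p-1}=-\big(\gamma(p-1)-1\big)\int P^{p-1}\operatorname{div}u\le-c\|P\|_p^p+C\|F\|_p^p .$$

By (2.8), therefore,

$$\frac d{dt}\int P^{p-1}+c\|g\|_p^p\le CAB^{p/2-1}\qquad(p=3,4).\tag{3.4}$$

For a large constant $K$, put

$$\Phi=\frac D2+\int Q:\nabla u+K\|P\|_2^2,\qquad \Psi=B_0+K\|P\|_3^3 .$$

We have $|\int Q:\nabla u|\lesssim\|P\|_2D^{1/2}+C_0^{1/2}D$, so $\Phi\simeq A$ when $K$ is large and $\varepsilon$ is small. Clearly $\Psi\lesssim B$. By (2.8), $B\lesssim\Psi+AB^{1/2}$, and hence $B\lesssim\Psi+A^2$.

Adding $K$ times (3.4) with $p=4$ to (3.3) gives the second inequality in (3.1). Adding $K$ times (3.4) with $p=3$ to (3.2), and using (2.5), gives

$$\Phi'+\tfrac12B\le CAB^{1/2}\le CDB^{1/2}+CC_0^{1/2}B\le\tfrac14B+CD^2$$

for small $\varepsilon$. Since $D\lesssim\Phi$, this proves the first inequality. ∎

## 4. The energy cannot drop quickly

This is the only place where the $\dot H^\beta$ bound is used.

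**Lemma 2.** *For $0<t\le\min\{1,T\}$ we have $\int_0^tD\lesssim t^{\beta/4}$.*

*Proof.* Fix $t$ and put $\delta=t^{1/4}$. Let $k$ be the Gaussian kernel of $e^{\delta^2\Delta}$, and let $v=k*u_0$. Plancherel's theorem and $0\le1-e^{-\delta^2|\xi|^2}\le\min\{1,(\delta|\xi|)^{2\beta}\}$ give

$$\|u_0-v\|_2^2+\int H_0\cdot(H_0-k*H_0)\lesssim\delta^{2\beta}.$$

Also $\|\nabla v\|_2\lesssim\delta^{\beta-1}\le\delta^{-1}$ and $\|\nabla v\|_\infty\lesssim\delta^{\beta-2}\le\delta^{-2}$. On $[0,t]$ define the smoothed energy

$$E_\delta=\int\rho\big(u\cdot v-\tfrac12|v|^2\big)+\frac12\int H\cdot(k*H)+\int\frac P{\gamma-1}.$$

The difference

$$E-E_\delta=\tfrac12\|\sqrt\rho(u-v)\|_2^2+\tfrac12\int H\cdot(H-k*H)$$

is nonnegative, and it is $O(\delta^{2\beta})$ at time $0$. By (2.4),

$$\int_0^tD=E(0)-E(t)\le C\delta^{2\beta}+\int_0^t|E_\delta'|.\tag{4.1}$$

We differentiate the three terms of $E_\delta$.

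*Kinetic term.* Its derivative is

$$-\int S:\nabla v+\int\rho(u-v)\cdot(u\cdot\nabla v).$$

The norm $\|\sqrt\rho v\|_2$ is initially $O(1)$ and grows at rate at most $\|\sqrt\rho u\|_2\|\nabla v\|_\infty\lesssim\delta^{-2}$. Since $t\delta^{-2}\le1$, it stays $O(1)$. So the derivative is $O(\delta^{-1}A^{1/2}+\delta^{-2})$.

*Magnetic term.* Since $\mathcal LH=\nu\Delta H+H\cdot\nabla u$ and $\nabla k$ is odd, its derivative is

$$
\int(k*H)\cdot(\nu\Delta H+H\cdot\nabla u)+\frac12\iint\big(u(x)-u(y)\big)\cdot\nabla k(x-y)\;H(x)\cdot H(y)\,dx\,dy .
$$

The first integral is $O(\delta^{-1}A^{1/2})$, because $\|\nabla k*H\|_2+\|k*H\|_\infty\lesssim\delta^{-1}\|H\|_2$. For the second, use Cauchy–Schwarz in $(x,y)$ and $\|u(\cdot+z)-u\|_2\le|z|\|\nabla u\|_2$. This bounds it by

$$\big\||z|\nabla k(z)\big\|_2\,\|\nabla u\|_2\,\|H\|_2^2\lesssim\delta^{-1}A^{1/2}.$$

*Pressure term.* Its derivative is $-\int P\operatorname{div}u=O(A^{1/2})$.

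By (2.4) and (2.5), $\int_0^tA^{1/2}\lesssim t^{1/2}$. Thus (4.1) gives

$$\int_0^tD\lesssim\delta^{2\beta}+\delta^{-1}t^{1/2}+\delta^{-2}t\lesssim t^{\beta/4}.\qquad∎$$

## 5. One estimate for all times

Put $\eta(t)=\min\{C_0,t^{\beta/4}\}$.

**Lemma 3.** *For almost every $t\in(0,T)$,*

$$t^2A(t)+t^3B(t)+\int_0^t\big(sA+s^2B+s^3Y\big)\,ds\lesssim t\,\eta(t).\tag{5.1}$$

*Proof.* Let $J(t)=\int_0^tsA\,ds$. Note that $A$ is bounded on $[0,T]$ by (1.2). Lemma 1 gives

$$(t^2\Phi)'+\tfrac14t^2B\le2t\Phi+CD\,t^2\Phi .$$

Since $\int_0^TD\le1$, Gronwall's inequality yields

$$t^2A+\int_0^ts^2B\,ds\lesssim J.\tag{5.2}$$

By (2.5), Cauchy–Schwarz and (5.2),

$$J\lesssim t\int_0^tD+C_0^{1/2}\int_0^tsB^{1/2}ds\lesssim C_0t+(C_0tJ)^{1/2}.$$

Hence $J\lesssim C_0t$. For $t\le1$, (2.5) and Lemma 2 also give $J\lesssim t\int_0^tD+t^2\lesssim t^{1+\beta/4}$. So $J\lesssim t\eta(t)$ for all $t$, and in particular $tA\lesssim1$.

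The second inequality of Lemma 1 now gives

$$(t^3\Psi)'+ct^3Y\le3t^2\Psi+Ct^3AB\lesssim t^2B .$$

Since $\Psi\lesssim B$ and $s^2B$ is integrable, $s^3\Psi(s)\to0$ along a sequence $s\to0$. Integrating and using (5.2), we get $t^3\Psi+\int_0^ts^3Y\,ds\lesssim J$. Finally,

$$t^3B\lesssim t^3\Psi+(tA)\,t^2A\lesssim J.\qquad∎$$

## 6. The flux and the density

The following estimate requires no lower bound on the mass.

**Lemma 4.** *Let $U$ be the disc with centre $x$ and radius $r$. If $0\le\rho\le2\bar\rho$ and $v\in H^1(U)$, then*

$$\int_U\frac{\rho(y)|v(y)|}{|x-y|}\,dy\lesssim\|\sqrt\rho v\|_{L^2(U)}+r\|\nabla v\|_{L^2(U)} .$$

*Proof.* Let $\bar v$ be the mean of $v$ on $U$, and let $m_U=\int_U\rho$. We may assume $m_U>0$. By Poincaré's inequality,

$$\sqrt{m_U}\,|\bar v|=\|\sqrt\rho\,\bar v\|_{L^2(U)}\lesssim\|\sqrt\rho v\|_{L^2(U)}+r\|\nabla v\|_{L^2(U)}.\tag{6.1}$$

Splitting the integral at $|x-y|=\sqrt{m_U}$ gives $\int_U\rho\,|x-y|^{-1}dy\lesssim\sqrt{m_U}$. So (6.1) bounds the contribution of $\bar v$. For the remainder, the Hölder and Sobolev–Poincaré inequalities give

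$$\int_U\frac{|v-\bar v|}{|x-y|}\,dy\lesssim r^{1/2}\|v-\bar v\|_{L^4(U)}\lesssim r\|\nabla v\|_{L^2(U)}.\qquad∎$$

**Proposition 5.** *If $\varepsilon$ is small, then (2.1) implies (1.3) and (1.4) on $(0,T]$.*

*Proof. The flux.* The vector field $\Gamma(z)=\frac z{2\pi}\big(|z|^{-2}-r^{-2}\big)_+$ is curl-free, and

$$\operatorname{div}\Gamma=\delta_0-\frac{\mathbf 1_{\{|z|<r\}}}{\pi r^2}.$$

Convolving (2.6) with $\Gamma$ therefore gives

$$F(x)=\frac1{\pi r^2}\int_{|x-y|<r}F\,dy+\int\Gamma(x-y)\cdot(\rho\dot u-H\cdot\nabla H)(y)\,dy .$$

Apply Lemma 4 to $\rho\dot u$, and Hölder's inequality to the other two terms. By (2.8), $\|H\cdot\nabla H\|_4\lesssim\|W\|_6^{3/2}\lesssim A^{1/4}B^{1/2}$. Hence

$$\|F\|_\infty\lesssim r^{-1}A^{1/2}+B^{1/2}+rY^{1/2}+(r^2A)^{1/4}B^{1/2}.$$

Choose $r=\sqrt t$. Since $tA\lesssim1$, this gives

$$t^2\|F\|_\infty^2\lesssim tA+t^2B+t^3Y .$$

The right side is the integrand in (5.1). By Cauchy–Schwarz,

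$$\int_{t/2}^t\|F\|_\infty\,ds\lesssim\eta(t)^{1/2}\le C_0^{1/2}.\tag{6.2}$$

Also $\eta(t)^{1/2}\le C_0^{1/4}t^{\beta/16}$. Summing (6.2) over the times $2^{-j}t$ gives

$$\int_0^t\|F\|_\infty\,ds\lesssim C_0^{1/4}t^{\beta/16}.\tag{6.3}$$

*The density.* Particle paths exist because $\nabla u\in L^1_tL^\infty$. On each path, $\rho$ is either identically zero or positive. In the second case,

$$\frac d{dt}\frac1P=\frac{\gamma\operatorname{div}u}P\ge\frac\gamma\kappa\Big(1-\frac{\|F\|_\infty}P\Big).$$

Integrating this linear inequality gives, for $0\le s<t$,

$$P(t)\le\Big(\frac1{P(s)}+\frac\gamma\kappa(t-s)\Big)^{-1}\exp\Big(\frac\gamma\kappa\int_s^t\|F\|_\infty\Big).\tag{6.4}$$

Let $t_*=2\kappa/\gamma$. Choose $\varepsilon$ so small that $\kappa\log\frac32$ bounds the integral in (6.2) for all $t$, and the integral in (6.3) for $t\le t_*$.

Taking $s=t/2$ in (6.4) gives $\rho\le\frac32(t_*/t)^{1/\gamma}$ for all $t$. This is at most $\frac32\bar\rho$ when $t\ge t_*$. Taking $s=0$ gives $\rho\le\frac32\bar\rho$ when $t\le t_*$. This proves (1.3).

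*Decay.* We now have $\|P\|_\infty\lesssim t^{-1}$ and $\|P\|_1\lesssim1$, so $\|P\|_r\lesssim t^{-1+1/r}$. Lemma 3 gives $A\lesssim t^{-1}$ and $B\lesssim t^{-2}$. By (2.7) and (2.8),

$$\|\nabla W\|_2\lesssim t^{-1},\qquad\|g\|_p\lesssim t^{-1+1/p}\quad(2\le p<\infty).\tag{6.5}$$

By (1.2), $\nabla u$ and $W$ are continuous in $L^2$ for $t>0$. So these bounds extend from almost every $t$ to every $t$ by lower semicontinuity. This proves (1.4). ∎

## 7. Proof of the Theorem

Let $[0,T^*)$ be the maximal interval of existence of the strong solution. The function $\|\rho(t)\|_\infty$ is continuous and starts at or below $\bar\rho$. By Proposition 5 it never reaches $2\bar\rho$. So all the estimates above hold on $(0,T^*)$.

To prove (1.5), fix $t>0$ and set $\ell=6t/\sqrt m$. Take a cutoff $0\le\chi\le1$ that equals $1$ for $|x|\le N_0$, vanishes for $|x|\ge N_0+\ell$, and has $|\nabla\chi|\le1/\ell$. Mass is conserved, so

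$$\Big|\frac d{ds}\int\rho\chi\Big|\le\ell^{-1}\sqrt m\,\|\sqrt\rho u\|_2\le\frac{\sqrt2\,m}{6t}\le\frac m{4t}.$$

Integration over $[0,t]$ gives (1.5).

It remains to show that $T^*=\infty$. Suppose not. We bound $\mathcal N$ on $[T^*/2,T^*)$. From now on, constants may depend on the solution and on $T^*$, but not on $t$ in this interval.

**Step 1: the velocity.** Let $V=\{v\in H^1_{\rm loc}:\nabla v\in L^2\}$, with norm $\|v\|_V=\|v\|_{L^2(|x|<1)}+\|\nabla v\|_2$. The Sobolev–Poincaré inequality on successive dyadic discs gives $\|v\|_{L^p(|x|<2^j)}\lesssim(1+j)2^{2j/p}\|v\|_V$. Hence

$$\|\langle x\rangle^{-s}v\|_p\lesssim\|v\|_V\qquad(2\le p<\infty,\ sp>2).\tag{7.1}$$

By (1.5), a fixed disc contains mass at least $m/4$. Applying (6.1) on that disc gives $\|v\|_V\lesssim\|\sqrt\rho v\|_2+\|\nabla v\|_2$. Thus $u$ is bounded in $V$, and (6.5) with Morrey's inequality gives $|u|\lesssim\langle x\rangle$. Moreover, by (5.1),

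$$h:=1+\|\dot u\|_V\in L^2(T^*/2,T^*).$$

**Step 2: the weighted density.** Put $\sigma=w\rho$ and $b=u\cdot\nabla\log w$. Since $|\nabla^j\log w|\lesssim\langle x\rangle^{-j}$ for $j=1,2$,

$$\dot\sigma=(b-\operatorname{div}u)\sigma,\qquad |b|\lesssim1,\qquad|\nabla b|\lesssim1+|\nabla u|.\tag{7.2}$$

We have $\mathcal L\sigma=b\sigma$ and $-\operatorname{div}u\le\|F\|_\infty/\kappa$. So $\sigma$ is bounded in $L^1$ and, by (6.3), in $L^\infty$.

Let $y=e+\|\nabla\sigma\|_2+\|\nabla\sigma\|_q$, and let $p\in\{2,q\}$. Then $\|\rho\dot u\|_p\lesssim h$: this follows from (5.1) if $p=2$, and from $\rho\lesssim\langle x\rangle^{-1}$ and (7.1) if $p=q$. By (6.5), $\||H||\nabla H|\|_p\lesssim1$. So (2.6) yields

$$\|\nabla F\|_p+\|\nabla\omega\|_p+\big\|\nabla|H|^2\big\|_p\lesssim h .$$

Sobolev's inequality, the div–curl estimate and $|\nabla P|\lesssim|\nabla\sigma|+\sigma$ give

$$\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\lesssim h,\qquad\|\nabla^2u\|_p\lesssim h+y .$$

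We next use the classical logarithmic estimate in the spirit of [BKM]. Splitting $\nabla u$ into frequencies below $1$, then $n$ dyadic blocks, then frequencies above $2^n$, we have

$$\|\nabla u\|_\infty\lesssim\|\nabla u\|_2+n\big(\|\operatorname{div}u\|_\infty+\|\omega\|_\infty\big)+2^{-n(1-2/q)}\|\nabla^2u\|_q .$$

Taking $n$ to be a large multiple of $\log(h+y)$ gives $\|\nabla u\|_\infty\lesssim h\log(h+y)\lesssim h^2\log y$.

The standard $W^{1,p}$ estimate for the transport equation (7.2) now reads

$$y'\lesssim(1+\|\nabla u\|_\infty)\,y+\|\nabla^2u\|_2+\|\nabla^2u\|_q\lesssim h^2\,y\log y .$$

Since $h^2$ is integrable, $y$ is bounded. Consequently $\|\nabla u\|_\infty$ is integrable up to $T^*$.

**Step 3: the weighted magnetic field.** Let $w_n=\min\{w,n\}$, so that $|\nabla w_n|+|u\cdot\nabla w_n|\lesssim w_n$ uniformly in $n$. Testing the induction equation with $w_nH$ gives

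$$\frac d{dt}\int w_n|H|^2+\nu\int w_n|\nabla H|^2\lesssim(1+\|\nabla u\|_\infty)\int w_n|H|^2 .$$

By Gronwall's inequality and $n\to\infty$, the norm $\|\sqrt wH\|_2$ is bounded.

**Step 4: restarting.** The remaining terms of $\mathcal N$ are bounded by (2.4) and (1.4). The local theorem therefore gives a common lifespan $T_0>0$ for the data at times $t_0\in[T^*/2,T^*)$. Restart at some $t_0>T^*-T_0/2$. By uniqueness, the two solutions agree on $[t_0,T^*)$. Since their intervals overlap, together they form a solution of class (1.2) on $[0,t_0+T_0]$. This contradicts the maximality of $T^*$.

Hence $T^*=\infty$. Uniqueness is part of the local theorem. ∎

## Appendix. The calculations are valid for strong solutions

This appendix is qualitative, and its constants may depend on the solution. Let $(\rho,u,H)$ satisfy (1.2). Time norms are taken over an arbitrary compact subinterval of $(0,T]$.

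We use the space $V$ and the general inequality (7.1). Test functions are dense in $V$, by truncation of values followed by logarithmic cutoffs. Since $\langle x\rangle\rho$ is bounded in $L^1\cap L^\infty$, Hölder's inequality and (7.1) give

$$\|\sqrt\rho v\|_2+\|\rho v\|_p\lesssim\|v\|_V\qquad(2\le p<\infty).$$

**(a) Growth of $u$.** For $2<p<\infty$, the function $\rho\dot u=\sqrt\rho\,(\sqrt\rho u_t)+\rho u\cdot\nabla u$ is bounded in $L^{2p/(p+2)}$, and $Q$ is bounded in $L^p$. The elliptic system

$$\operatorname{div}\Lambda\nabla u=f:=\rho\dot u-\operatorname{div}Q$$

then gives $\nabla u\in L^\infty_tL^p$. Morrey's inequality with $p=8/3$ gives $|u|\lesssim\langle x\rangle^{1/4}$.

**(b) Material derivatives.** Let $\tilde H=\langle x\rangle^{1/4}H$. By (a), together with $\sqrt w\nabla H\in L^2_tL^2$, $\sqrt wH\in L^\infty_tL^2$ and $\nabla u\in L^2_tL^\infty$, we have $(\partial_t-\nu\Delta)\tilde H\in L^2_tL^2$. Regularity for the heat equation gives $\tilde H\in L^2_tH^2$. Therefore

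$$\langle x\rangle^{1/4}\big(|\nabla^2H|+|\dot H|+|H||\nabla H|\big)\in L^2_tL^2 .$$

With the weighted bounds on $\rho$ and $\nabla\rho$, this shows that $\langle x\rangle^{1/4}f\in L^2_tL^2$. Test the elliptic system with $\partial_j(\zeta\partial_ju)$, where $\zeta=\min\{\langle x\rangle^{1/2},n\}$. This gives

$$\int\zeta|\nabla^2u|^2\lesssim\int\zeta|f|^2+\|\nabla u\|_2^2$$

uniformly in $n$. So $|u||\nabla^2u|$ and $|u||\nabla^2H|$ belong to $L^2_tL^2$. Together with (1.2), we obtain

$$\dot u\in L^2_tV,\qquad\dot H\in L^2_tH^1,\qquad g\in L^4_tL^4 .$$

**(c) First-order identities.** By (a), $\|u\cdot\nabla(\chi(\cdot/R))\|_\infty\to0$ as $R\to\infty$ for a smooth compactly supported cutoff $\chi$. So the first identity of (2.2) holds for any function that is integrable in space-time together with its image under $\mathcal L$. By (b), this covers the energy identity, (3.2), (3.4) and Lemma 2. The other two identities of (2.2) hold in distributions. By density, $\int\rho\dot u\cdot v=-\int S:\nabla v$ for every $v\in V$.

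**(d) Second-order identities.** By (a) and (b), $|u||\dot H|\in L^2_tL^2$ and $\mathcal LG\in L^2_tL^{4/3}$. The equation for $\mathcal L\dot H$ thus gives $\partial_t\dot H\in L^2_tH^{-1}$, so it may be tested with $\dot H$.

The other equation has the form $\mathcal L(\rho\dot u)=\operatorname{div}Z$ with $Z\in L^2_tL^2$. Let $X$ be the flow of $u$ starting at a time $t_0>0$. It is bi-Lipschitz, so $v=\dot u\circ X\in L^2_tV$. In these coordinates the equation becomes

$$\partial_t\big(\rho(t_0)v\big)=\operatorname{div}\big((Z\circ X)\operatorname{cof}\nabla X\big).$$

The density here is independent of time. We may therefore mollify in time, test with the mollified $v$, and pass to the limit. Changing variables back gives

$$\frac12\frac d{dt}\int\rho|\dot u|^2=-\int Z:\nabla\dot u .$$

This justifies (3.3), with $B_0$ taken in its locally absolutely continuous version.

**(e) The initial time.** On all of $(0,T]$, $u$ is bounded in $V$ and $H$ is bounded in $H^1$. The weighted bounds and (7.1) make the tails of $\rho|u|^2$ and $|H|^2$ uniformly small. Rellich's theorem and the initial conditions then give $\sqrt\rho u\to\sqrt{\rho_0}u_0$ and $H\to H_0$ in $L^2$ as $t\to0$. Likewise $\sqrt\rho v\to\sqrt{\rho_0}v$ for each fixed $v\in V$. Hence $E$ and $E_\delta$ are continuous at $0$, as used in (2.4) and (4.1).
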